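\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\H}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hull}{hull}

\title{A short proof of the phase transition\\ for half planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ray proved that the geometry of the domain Markov half planar triangulations
$\H_\alpha$ changes at $\alpha=2/3$. Above this value they grow exponentially
and have anchored expansion. Below it they have infinitely many cut edges,
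their hull boundaries have uniformly exponential tails, and their rescaled
hull volumes converge to a stable law of index $1/2$. We give a short proof of
all these statements, with no peeling process and no enumeration formula. The
main observation is that the length of each hull boundary is the time at which
a renewal process first exceeds the length of the previous one. This renewal
process is defective exactly when $\alpha<2/3$.
\end{abstract}

\section{Introduction}

Angel and Ray \cite{AR} classified the random loopless triangulations of the
half plane that are translation invariant and domain Markov. Ray \cite{Ray}
then showed that this family passes from a tree-like phase to a hyperbolic
one. The purpose of this paper is to reprove that transition directly from the
probabilities of finite configurations. No result of \cite{Ray} is used. The
percolation results of \cite{Ray} are a separate matter and are not discussed.

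A \textbf{half planar triangulation} $T$ is a locally finite graph, drawn in
the closed upper half plane without crossings or accumulation points, which
cuts the half plane into triangles. Multiple edges are allowed and loops are
not. The real axis is a simple path $\partial T$, the \textbf{boundary}, and
the vertices off it are \textbf{internal}. One boundary edge is the
\textbf{root edge}, and its left endpoint $o$ is the root vertex. We write
$\dist$ for graph distance and $|G|$ for the number of vertices of $G$.

\section{Main results}

The laws found in \cite{AR} are denoted by $\H_\alpha$, $\alpha\in[0,1)$. Here
$\alpha$ is the probability that the triangle on the root edge has an internal
third vertex. From now on $T$ has law $\H_\alpha$, and constants depend only
on $\alpha$.

For a finite set $A$ of vertices, let $\hull(A)$ be the union of the triangles
having a vertex in $A$, with the bounded components of the complement filled
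in. The \textbf{hull} of radius $r\ge1$ is
$B_r=\hull\{v:\dist(o,v)<r\}$. Its \textbf{internal boundary} $\partial B_r$
consists of its vertices and edges that lie on a triangle outside $B_r$. We
set $B_0=\partial B_0=\{o\}$.

The four theorems below are Theorems 2.2, 2.3, 2.5 and 2.6 of \cite{Ray}, with
Proposition 4.11 of that paper included in the third.

\subsection{Supercritical}

\begin{thm}\label{thm:growth}
Let $\alpha\in(2/3,1)$. There are constants $C>c>1$ such that, almost surely,
\[
\frac{|\partial B_r|}{c^r}\to\infty,\qquad \frac{|B_r|}{c^r}\to\infty,\qquad
\frac{|\partial B_r|}{C^r}\to0,\qquad \frac{|B_r|}{C^r}\to0 .
\]
\end{thm}

For a finite set $S$ of vertices, let $|S|_E$ be the sum of their degrees, and
let $|\partial_ES|$ count the edges with exactly one endpoint in $S$.

\begin{thm}\label{thm:anchored}
Let $\alpha\in(2/3,1)$. Almost surely $T$ has \textbf{anchored expansion}:
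\[
\lim_{n\to\infty}\ \inf\Big\{\frac{|\partial_ES|}{|S|_E}:\
S\ni o\text{ finite and connected},\ |S|_E\ge n\Big\}>0 .
\]
\end{thm}

\subsection{Subcritical}

\begin{thm}\label{thm:tail}
Let $\alpha\in[0,2/3)$ and
$\rho=1-\big(\frac{2-3\alpha}{2-\alpha}\big)^2<1$. Then
\[
\P(|\partial B_r|>n)\le\rho^{\,n-1}\qquad\text{for all }r,n\ge1 .
\]
Almost surely, $\partial B_r$ is a single edge for infinitely many $r$.
\end{thm}

This gives the bound $e^{-cn}$ of \cite{Ray} for all $n\ge2$. The value $n=1$
has to be excluded there, since $\partial B_r$ always has at least two
vertices.

\begin{thm}\label{thm:stable}
Let $\alpha\in[0,2/3)$. Then $|B_r|/r^2$ converges in distribution to a
positive stable variable of index $1/2$.
\end{thm}

\subsection{Earlier work and the present proof}

The proofs in \cite{Ray} follow the boundary length, the volume and the clock
of a peeling exploration. They use exact enumeration, Stirling asymptotics,
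a drift computation, several large deviation estimates, and the mean and
variance of the size of a Boltzmann triangulation. We replace these by three
short sums over finite configurations.

The first sum (Proposition \ref{prop:passage}) gives the law of
$|\partial B_{r+1}|$ given $B_r$. Theorem \ref{thm:tail} and the upper bound
on the growth of $|\partial B_r|$ can be read off from it. It rests on
Krikun's decomposition of a layer \cite{Kr}, which was applied to the critical
half plane by Curien and Le Gall \cite{CLG} and by Angel and Ray \cite{AR2},
and to the hyperbolic full plane by Budzinski \cite{Bu}. Our point is that, for
every $\alpha$, the contribution of the two ends of a layer is fixed by
normalization and need not be computed.

The second sum (Proposition \ref{prop:thin}) is a first moment bound of the
kind used in \cite[Lemma 4.9]{Ray} and, for the full plane, by Curien
\cite[Proposition 7]{Cu}. In \cite{Ray}, sets with a long contact with
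$\partial T$ require a further argument, based on distances between boundary
vertices. Here one bound covers all sets. That expansion implies the lower
bound on growth was remarked in \cite{Ray} and used by Angel, Nachmias and Ray
\cite{ANR}, whose upper bound is by peeling.

The third sum (Lemma \ref{lem:block}) is the renewal series of the cut edges,
which we analyze with Tutte's equation. The decomposition along cut edges is
noted in \cite{Ray}, but is not used there to study volumes. Baur and Richier
\cite{BR} treat related tree-like quadrangulations, with a non-simple
boundary, by different peeling-free methods.

\section{Background}

\subsection{The measures $\H_\alpha$}

Let $\phi_{k,m}$ be the number of loopless triangulations of an $m$-gon, rooted
on the boundary, with $k$ internal vertices. As usual, a single edge counts as
a triangulation of the $2$-gon, so $\phi_{0,2}=1$.

A \textbf{cap} of type $(i,j,k)$ is a triangulation $Q$ of an $(i+j)$-gon with
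$k$ internal vertices, whose boundary is divided into two paths: a
\textbf{base} of $i\ge1$ edges and a \textbf{roof} of $j\ge1$ edges. The base
is assigned a position on $\partial T$. Note that $|Q|=i+j+k$. We write
$Q\subset T$ if $Q$ occurs in $T$ with its base in that position and with no
other vertex on $\partial T$. The remaining triangles then form a half planar
triangulation $T\setminus Q$. Put
\[
\beta=\begin{cases}(2-\alpha)^2/16,&\alpha\le2/3,\\
\alpha(1-\alpha)/2,&\alpha\ge2/3,\end{cases}
\qquad q=\alpha\beta,\qquad \rho=\frac{\alpha(1-\alpha)}{2\beta}.
\]
Then $q<2/27$ whenever $\alpha\neq2/3$. Also $\rho=1$ for $\alpha\ge2/3$,
while for $\alpha<2/3$ it is the constant of Theorem \ref{thm:tail}.

The only result on random maps that we quote is the description of the law
itself.

\begin{thm}[{\cite[Section 3, in particular Lemma 3.2]{AR}}]\label{thm:AR}
For every cap $Q$ of type $(i,j,k)$,
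\begin{equation}\label{eq:weight}
\P(Q\subset T)=\alpha^{j-1}\beta^{i-1}q^k .
\end{equation}
Given $Q\subset T$, the map $T\setminus Q$, rooted at any prescribed boundary
edge, has law $\H_\alpha$.
\end{thm}

The last assertion is the \textbf{domain Markov property}.

\subsection{Counting triangulations}

Let $W(x,y)=\sum_{i\ge1}\sum_{k\ge0}\phi_{k,i+1}\,x^iy^k$. With probability
$1-\alpha$, the third vertex of the triangle on the root edge lies on
$\partial T$, some $i\ge1$ steps to the left or to the right of that edge. The
triangle and the $(i+1)$-gon that it encloses then form a cap of type
$(i+1,1,k)$ for some $k$. Summing \eqref{eq:weight} gives
\begin{equation}\label{eq:norm}
2W(\beta,q)=1-\alpha .
\end{equation}
For $\alpha=2/3$ we have $(\beta,q)=(1/9,2/27)$. Each term of the series is at
most $1$, so
\begin{equation}\label{eq:crude}
\phi_{k,m}\le 9^{m-1}(27/2)^k .
\end{equation}

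We also need the equation obtained by Tutte's method of deleting the root
triangle \cite{Tu}. A triangulated polygon is either a single edge, or becomes
a polygon with one more side and one less internal vertex, or splits into two
polygons. With $Z(y)=\sum_k\phi_{k,2}\,y^k$, these three cases read
\begin{equation}\label{eq:tutte}
W=x+y\Big(\frac Wx-Z(y)\Big)+W^2 .
\end{equation}

\subsection{Hulls are caps}

\begin{lem}\label{lem:hull}
Let $A$ be a finite connected set of vertices meeting $\partial T$. Then
$\hull(A)$ is a cap. Its roof avoids $A$, and the triangle below each roof
edge has its third vertex in $A$.
\end{lem}

\begin{proof}
Call two triangles adjacent if they share an edge. The triangles touching $A$
form a finite set $N$, which is connected because $A$ is. The half plane has
one end, so exactly one component $U$ of the other triangles is infinite, and
$\hull(A)$ consists of the triangles outside $U$. Each component is adjacent
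to $N$, so $\hull(A)$ is finite and connected.

Both $U$ and its complement being connected, planar duality shows that the
edges between them form a simple cycle once $\partial T$ is contracted to a
point. This cycle separates the boundary edges at $A$ from the distant
boundary edges. In $T$ it is therefore a simple path which joins two distinct
boundary vertices and otherwise avoids $\partial T$. This path is the roof.

A roof vertex lies on a triangle of $U$, so it is not in $A$. The triangle
below a roof edge is adjacent to $U$ without belonging to $U$, so it is in
$N$.
\end{proof}

In particular, for $r\ge1$ the hull $B_r$ is a cap whose base contains the
root edge and whose roof is $\partial B_r$. The roof vertices are at distance
exactly $r$ from $o$, and they separate $o$ from the other vertices of
$T\setminus B_r$. Hence
\begin{equation}\label{eq:iterate}
B_{r+1}\text{ is the union of $B_r$ and the hull of $\partial B_r$ in }
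T\setminus B_r .
\end{equation}
This also holds for $r=0$, with $T\setminus B_0=T$.

\section{Geometry}

\subsection{Layers}

Let $L_r=|\partial B_r|-1$ be the number of edges of $\partial B_r$. For
$d\ge0$ put
\[
g_d=\alpha\beta^d\sum_{k\ge0}\phi_{k,d+2}\,q^k .
\]
By \eqref{eq:norm}, $\sum_dg_d=\alpha W(\beta,q)/\beta=\rho$. Let
$\xi_1,\xi_2,\dots$ be i.i.d., equal to $d$ with probability $g_d$ and to
$\infty$ with probability $1-\rho$.

\begin{prop}\label{prop:passage}
Let $\alpha\in[0,1)$ and $r,n,p\ge0$. On the event $L_r=p$,
\[
\P(L_{r+1}>n\mid B_0,\dots,B_r)=\P(\xi_1+\dots+\xi_n\le p).
\]
\end{prop}

\begin{proof}
Fix a segment $I$ of $\partial T$ with $p$ edges. A \textbf{layer} over $I$ is
a cap whose base contains $I$, whose roof avoids $I$, and in which the
triangle below each roof edge has its third vertex in $I$. By Lemma
\ref{lem:hull}, $\hull(I)$ is a layer. Conversely, let $Q\subset T$ be a
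layer. No triangle of $T\setminus Q$ touches $I$, while every triangle of $Q$
adjacent to $T\setminus Q$ does, so $Q=\hull(I)$. Thus the events
$\hull(I)=Q$ and $Q\subset T$ coincide, and $T\setminus\hull(I)$ has law
$\H_\alpha$ given $\hull(I)$. By \eqref{eq:iterate} and induction on $r$, it
remains to find the probability $K(p,n)$ that the roof of $\hull(I)$ has $n$
edges. This is the sum of the weights \eqref{eq:weight} of the layers with $n$
roof edges.

In such a layer, let $t_1,\dots,t_n$ be the triangles below the roof edges,
from left to right. By planarity their third vertices appear along $I$ in the
same order, possibly with repetitions. Between $t_l$ and $t_{l+1}$ lies a
triangulated $(d_l+2)$-gon, bounded by one side of each triangle and by
$d_l\ge0$ edges of $I$. (It is a single edge if the two sides coincide.)
Remove these $n-1$ polygons and the triangles $t_2,\dots,t_n$, and glue the
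part that was to the right of $t_n$ onto the right side of $t_1$. The result
is a layer with one roof edge over a segment with $p-\sum_l d_l$ edges. This
operation is a bijection, since any $n-1$ triangulated polygons, each followed
by a triangle, can be inserted to the right of $t_1$.

A $(d+2)$-gon with $k$ internal vertices, together with the triangle following
it, adds $(d,1,k)$ to the type. It therefore multiplies the weight by
$\alpha\beta^dq^k$, and these factors sum to $g_d$. Writing
$g(x)=\sum_dg_dx^d$ and $h(x)=\sum_pK(p,1)x^p$, we obtain
\[
\sum_{p\ge0}K(p,n)\,x^p=h(x)\,g(x)^{n-1},\qquad 0\le x<1 .
\]
Since $\sum_{n\ge1}K(p,n)=1$, summing over $n$ gives
$h(x)/(1-g(x))=1/(1-x)$. Consequently
\[
\sum_{p\ge0}x^p\sum_{l>n}K(p,l)=\frac{g(x)^n}{1-x}.
\]
The coefficient of $x^p$ on the right is $\P(\xi_1+\dots+\xi_n\le p)$.
\end{proof}

\subsection{Supercritical}

Let $\alpha\in(2/3,1)$ and $\sigma=27q/2$, so that $9\beta<\sigma<1$. Define
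$\eps\in(0,1/2)$ by $(9/\sigma)^\eps=\sigma^{-1/2}$. Call a cap $Q$
\textbf{bad} if its base contains the root edge and its roof has at most
$\eps|Q|$ edges.

\begin{prop}\label{prop:thin}
Almost surely $T$ contains only finitely many bad caps.
\end{prop}

\begin{proof}
Fix a type $(i,j,k)$ with $i+j+k=n$ and $j\le\eps n$. The base has $i$ possible
positions. By \eqref{eq:weight} and \eqref{eq:crude}, the expected number of
bad caps of this type in $T$ is
\[
i\,\phi_{k,i+j}\,\alpha^{j-1}\beta^{i-1}q^k
\le n\,9^j(9\beta)^{i-1}\sigma^k
\le n\,(9/\sigma)^j\sigma^{n-1}\le n\,\sigma^{n/2-1}.
\]
There are at most $n^2$ such types, and $\sum_nn^3\sigma^{n/2}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anchored}]
Let $S\ni o$ be finite and connected, and let $(i,j,k)$ be the type of the cap
$Q=\hull(S)$. Its base contains the root edge. By Euler's formula $Q$ has
$3k+2(i+j)-3$ edges. These include all edges meeting $S$, so
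$|S|_E\le6|Q|$. By Lemma \ref{lem:hull}, the $j$ triangles below the roof
edges are distinct, and each has two sides with exactly one endpoint in $S$.
An edge lies on at most two triangles, so $|\partial_ES|\ge j$. Once $|S|_E$
exceeds a finite random threshold, $Q$ is too large to be bad, and
\[
|\partial_ES|\ge j>\eps|Q|\ge\frac\eps6\,|S|_E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Almost surely $B_r$ is not bad for large $r$, and then
$\eps|B_r|\le|\partial B_r|\le|B_r|$. So it is enough to bound $|B_r|$ from
below and $|\partial B_r|$ from above.

By \eqref{eq:iterate} and Lemma \ref{lem:hull}, $\partial B_r$ is disjoint
from $B_{r-1}$. Hence $|B_r|-|B_{r-1}|\ge\eps|B_r|$ for large $r$, and
$|B_r|/c^r\to\infty$ for any $1<c<1/(1-\eps)$.

The sums $\xi_1+\dots+\xi_n$ exceed $p$ as soon as $p+1$ terms are nonzero.
Also $g_0<1$, because $g_1>0$. Proposition \ref{prop:passage} thus gives
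$\E L_{r+1}\le\E(L_r+1)/(1-g_0)$, so that $\E|\partial B_r|\le M^r$ with
$M=1+1/(1-g_0)$. For $C>\max(M,c)$ the sum $\sum_r|\partial B_r|/C^r$ has
finite mean, so its terms tend to $0$ almost surely.
\end{proof}

\subsection{Subcritical}

Now let $\alpha\in[0,2/3)$, so that $\rho<1$.

\subsubsection{Boundary sizes}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The sum $\xi_1+\dots+\xi_n$ is finite with probability $\rho^n$. By
Proposition \ref{prop:passage},
\begin{equation}\label{eq:tail}
\P(L_{r+1}>n\mid B_0,\dots,B_r)\le\rho^n ,
\end{equation}
which is the required tail bound. Taking $n=1$, the probability that
$L_{r+1},\dots,L_{r+l}$ all exceed $1$ is at most $\rho^l$. So $L_r=1$
infinitely often.
\end{proof}

\subsubsection{Hull volumes}

Deleting the root edge splits $\partial T$ into two rays. Call an edge of $T$ a
\textbf{cut edge} if it joins these rays. Equivalently, it is the entire roof
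of a cap whose base contains the root edge. These caps are nested by
planarity, and there are infinitely many by Theorem \ref{thm:tail}. List them
as $Q_0\subset Q_1\subset\cdots$, with roofs $e_0,e_1,\dots$, where $Q_0=e_0$
is the root edge.

For each possible value $Q$ of $Q_1$, the events $Q_1=Q$ and $Q\subset T$
coincide. So $T\setminus Q_1$, rooted at $e_1$, has law $\H_\alpha$ and is
independent of $Q_1$. Its cut edges are $e_1,e_2,\dots$. It follows that the
\textbf{blocks} of $T$ between consecutive cut edges are i.i.d. In particular
$|Q_n|-2$ is a sum of $n$ independent copies of $|Q_1|-2$.

\begin{lem}\label{lem:dist}
There is a constant $\mu\in(0,\infty)$ such that $\dist(o,e_n)/n\to\mu$ almost
surely.
\end{lem}

\begin{proof}
Let $D(m,n)$ be the least distance between an endpoint of $e_m$ and one of
$e_n$. It depends only on the blocks between these edges. For $l\le m\le n$,
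every path from $e_l$ to $e_n$ meets an endpoint of $e_m$, so
\[
D(l,m)+D(m,n)\le D(l,n)\le D(l,m)+D(m,n)+1 .
\]
Now $D(0,1)$ is at most the first $r$ with $L_r=1$, which has finite mean by
\eqref{eq:tail}. Hence $a_m=\E D(0,m)<\infty$ for every $m$. Take the blocks
in groups of $m$ and apply the strong law of large numbers. Almost surely, for
every $m$, all limit points of $D(0,n)/n$ lie in $[a_m/m,(a_m+1)/m]$. So
$D(0,n)/n$ converges to a finite constant $\mu$. Local finiteness gives
$D(0,n)\to\infty$, so some $a_m$ is positive and $\mu>0$. Finally,
$\dist(o,e_n)$ and $D(0,n)$ differ by at most $1$.
\end{proof}

\begin{lem}\label{lem:block}
Let $\psi(s)=\E s^{|Q_1|-2}$. There is a constant $\kappa\in(0,\infty)$ such
that $1-\psi(s)\sim\kappa\sqrt{1-s}$ as $s\uparrow1$.
\end{lem}

\begin{proof}
Let $0<s<1$ and write $W_x=\partial W/\partial x$. The $Q_n$ are exactly the
caps in $T$ with one roof edge and with the root edge in their base. So
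\eqref{eq:weight} gives
\begin{equation}\label{eq:renewal}
\frac1{1-\psi(s)}=\sum_{n\ge0}\E s^{|Q_n|-2}
=\sum_{i,k}i\,\phi_{k,i+1}\,\beta^{i-1}q^ks^{i+k-1}=W_x(s\beta,sq).
\end{equation}
Put $\Delta=1-y/x-2W$. Differentiating \eqref{eq:tutte} in $x$, and completing
the square in \eqref{eq:tutte}, we get respectively
\begin{equation}\label{eq:delta}
\Delta\,W_x=1-\frac{yW}{x^2},\qquad
\Delta^2=\Big(1-\frac yx\Big)^2-4x+4yZ(y).
\end{equation}
Evaluate everything at $(x,y)=(s\beta,sq)$, where $y/x=\alpha$, and let
$s\uparrow1$. By \eqref{eq:norm}, the first identity gives
$\Delta W_x\to1-\rho>0$. With \eqref{eq:renewal} this yields
$1-\psi(s)\sim\Delta/(1-\rho)$.

The second identity says that $\Delta^2=F(s)$, where
$F(s)=(1-\alpha)^2-4\beta s+4qsZ(qs)$. Since $q<2/27$, the bound
\eqref{eq:crude} shows that $F$ is analytic at $s=1$, and $F(1)=0$ by
\eqref{eq:norm}. Thus $\Delta^2/(1-s)\to-F'(1)$, and we only have to check
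that this limit is not zero. As $W$ is increasing in $y$ and convex in $x$,
\[
\Delta=2W(\beta,q)-2W(s\beta,sq)\ge2\beta(1-s)\,W_x(s\beta,sq).
\]
Multiplying by $\Delta/(1-s)$ gives $-F'(1)\ge2\beta(1-\rho)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
If $\dist(o,e_n)<r$, then the triangles on $e_n$ have a vertex at distance
less than $r$. They cut $Q_n$ off from infinity, so $Q_n\subset B_r$. If
$\dist(o,e_n)\ge r$, then no triangle of $T\setminus Q_n$ has such a vertex,
so $B_r\subset Q_n$. Let $0<a<1/\mu<b$. By Lemma \ref{lem:dist}, almost
surely for all large $r$,
\[
|Q_{\lfloor ar\rfloor}|\le|B_r|\le|Q_{\lfloor br\rfloor}| .
\]
By Lemma \ref{lem:block}, for every $t>0$,
\[
\E\exp\big(-t|Q_{\lfloor ar\rfloor}|/r^2\big)
=e^{-2t/r^2}\,\psi\big(e^{-t/r^2}\big)^{\lfloor ar\rfloor}
\longrightarrow e^{-a\kappa\sqrt t},
\]
and likewise for $b$. Letting $a$ and $b$ tend to $1/\mu$, we conclude that
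\[
\E\exp\big(-t|B_r|/r^2\big)\longrightarrow e^{-(\kappa/\mu)\sqrt t}.
\]
The limit is the Laplace transform of a positive stable law of index $1/2$.
\end{proof}

\section{Conclusion}

The proof of the phase transition is complete. As a by-product, Proposition
\ref{prop:passage} also gives the exact growth rate, which is the first half
of \cite[Question 6.1]{Ray}. The rate is the one found for the full plane by
Curien \cite{Cu}, who expected his peeling argument to extend to the half
plane.

\begin{prop}
Let $\alpha\in(2/3,1)$ and
$\lambda=\big(2\alpha-1+\sqrt{\alpha(3\alpha-2)}\big)/(1-\alpha)$. Almost
surely $|\partial B_r|/\lambda^r$ has a limit in $(0,\infty)$, and
$r^{-1}\log|B_r|\to\log\lambda$.
\end{prop}

\begin{proof}
Since $9\beta<\sigma<1$, the bound \eqref{eq:crude} shows that $W$ is analytic
at $(\beta,q)$ and that $\xi_1$ has an exponential tail. Let $m=\E\xi_1>0$. By
Proposition \ref{prop:passage} and Chebyshev's inequality, for $r\ge1$,
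\[
\P\big(|mL_{r+1}-L_r|>L_r^{3/4}\bigm|B_0,\dots,B_r\big)=O(L_r^{-1/2}).
\]
Theorem \ref{thm:growth} gives $\sum_{r\ge1}L_r^{-1/4}<\infty$. By the
conditional Borel--Cantelli lemma, $|mL_{r+1}/L_r-1|\le L_r^{-1/4}$ for all
large $r$. Therefore $m^rL_r$ has a limit in $(0,\infty)$, which forces $m<1$.

To find $m$, differentiate $zg(z)=\alpha W(\beta z,q)/\beta$ at $z=1$ to get
$1+m=\alpha W_x(\beta,q)$. Next differentiate the first identity of
\eqref{eq:delta} in $x$ at $(\beta,q)$, where $\Delta=0$ and $yW/x^2=1$. This
gives $\beta W_x^2=\alpha W_x-1$, that is, $(1-\alpha)(1+m)^2=2\alpha m$. The
root below $1$ is $1/\lambda$. The claim about $|B_r|$ follows because
$\eps|B_r|\le|\partial B_r|\le|B_r|$ for large $r$.
\end{proof}

\end{document}
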